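\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}
\usepackage[margin=1.1in]{geometry}

\def\ub{{\underline{u}}}
\def\Lb{\underline{L}}
\def\Cb{{\underline{C}}}
\def\ns{\slashed{\nabla}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^2}
\newcommand{\jp}[1]{\langle #1\rangle}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The optimal size of short pulses]{On the optimal size of short pulse data for nonlinear wave equations with the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how large an outgoing pulse of width $\delta$ can be if it is to generate a global solution for every semilinear wave system on $\R^{3+1}$ with null form nonlinearities. Miao, Pei and Yu proved global existence at amplitude $\delta^{1/2}$. The threshold turns out to depend on the angular regularity of the pulse. It is $\delta^{1/2}\log(1/\delta)$ for finite regularity and $\delta^{(s-2)/(2s-2)}$ in the Gevrey class of order $s\geq2$. For analytic pulses, and for systems containing only the null form $Q_0$, it is independent of $\delta$. Below the threshold the solution is global and scatters, under a single outgoing condition which is also of optimal size. Above the threshold we construct solutions that blow up. In particular, the exponent $1/2$ cannot be lowered even for a fixed smooth profile.
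\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns large solutions $\phi=(\phi^1,\dots,\phi^N)$ of the system
\begin{equation}\label{main}
\Box\phi=Q(\nabla\phi,\nabla\phi),\qquad (\phi,\partial_t\phi)\big|_{t=1}=(\phi_0,\phi_1)
\end{equation}
on $\R^{3+1}$, where $\Box=-\partial_t^2+\triangle$. The nonlinearity satisfies the \emph{null condition}: each component of $Q$ is a linear combination, with constant coefficients, of the forms
\[
Q_0(\nabla\phi^J,\nabla\phi^K)=\partial^\alpha\phi^J\partial_\alpha\phi^K,\qquad
Q_{\alpha\beta}(\nabla\phi^J,\nabla\phi^K)=\partial_\alpha\phi^J\partial_\beta\phi^K-\partial_\beta\phi^J\partial_\alpha\phi^K .
\]
The data are supported in a shell of radius about $1$ and width $2\delta$, and they are mostly outgoing. Our goal is to find the largest amplitude for which the solution must be global.

\subsection{Historical results}
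Klainerman \cite{K86} and Christodoulou \cite{Ch86} proved that \eqref{main} has global solutions for small data. Large solutions can blow up, as Nirenberg's example in \cite{K80} shows. Short pulse data were introduced by Christodoulou \cite{Ch09} in his work on the formation of black holes. Wang and Yu \cite{WY} used them to construct large global solutions of \eqref{main} from data at null infinity.

Miao, Pei and Yu \cite{MPY} treated the Cauchy problem directly. Write $L=\partial_t+\partial_r$ and let $\Omega$ denote a rotation field. They proved global existence and scattering for small $\delta$ when
\begin{equation}\label{MPYdata}
L^j\Omega^i\partial^q\phi\big|_{t=1}=O(\delta^{1/2-q})
\end{equation}
up to a high order. Such data have amplitude $O(\delta^{1/2})$, and their energy stays bounded as $\delta\to0$. To our knowledge this is the largest amplitude that has been reached for \eqref{main}.

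In two space dimensions, Ding, Dong and Xu \cite{DDX} treated amplitudes $\delta^\kappa$ with $\kappa>1/2$, with a condition on only one $L$ derivative. For several quasilinear equations the critical size of a short pulse is known, see \cite{DLY,DXY1,DXY2}. The obstruction there is the compression of characteristics, which does not occur for \eqref{main}. Touati \cite{To} constructed global high frequency solutions with bounded gradient. Zhang and Zhou \cite{ZZ} proved global existence for quasilinear null equations under an almost scale invariant smallness condition with angular regularity. This covers certain pulses located at $r\sim\delta$. The pulses studied here are large in the scale invariant Sobolev norm.

The closest work on the side of instability is that of Anderson and Zbarsky \cite{AZ}. They showed that a plane wave is stable if it excites only $Q_0$. If it excites the forms $Q_{\alpha\beta}$, then linear perturbations generically grow like $e^{c\sqrt t}$, and in special cases they also obtained blow-up. Their mechanism is the one behind our threshold.

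\subsection{The short pulse data and main results}
Let $(r,\theta)$ be polar coordinates and $\Lb=\partial_t-\partial_r$. Let $P_\ell$ be the projection onto spherical harmonics of degree $\ell$, and put $\jp\ell=\ell+1$.

We measure angular regularity by a \emph{weight}. This is a function $\sigma:[1,\infty)\to[1,\infty)$ such that $\sigma(1)=1$, $\sigma$ is nondecreasing, and $\sigma(\lambda)/\sqrt\lambda$ is nonincreasing. For a function $f$ on $\R^3$ we set
\[
\|f\|_\sigma=\sup_{r>0,\ \ell\geq0}\ \jp\ell^{14}e^{\sigma(\jp\ell)}\|P_\ell f(r\,\cdot)\|_{L^2(\Sp)} .
\]
We call $(\phi_0,\phi_1)$ \emph{short pulse data of size $(a,\eps)$ for the weight $\sigma$} if they are smooth, are supported in $\{1-2\delta\leq r\leq1\}$, and satisfy
\begin{equation}\label{data}
\delta\|\Lb\phi\|_\sigma\leq a,\qquad \|L\phi\|_\sigma+\delta\|\partial_rL\phi\|_\sigma\leq\eps\qquad\text{on }\{t=1\}.
\end{equation}
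Here $L\phi=\phi_1+\partial_r\phi_0$ and $\Lb\phi=\phi_1-\partial_r\phi_0$. Thus $a$ is the amplitude of the outgoing pulse, and $\eps$ is the slope of its incoming part.

The function $\lambda/\sigma(\lambda)$ is continuous and increases strictly from $1$ to $\infty$. We define the \emph{critical frequency} $\lambda_\sigma$ and the \emph{critical amplitude} $a_\sigma$ by
\begin{equation}\label{critical}
\frac{\lambda_\sigma}{\sigma(\lambda_\sigma)}=\delta^{-1/2},\qquad
a_\sigma=\delta\lambda_\sigma=\delta^{1/2}\sigma(\lambda_\sigma)=\frac{\sigma(\lambda_\sigma)^2}{\lambda_\sigma}.
\end{equation}
We always have $\delta^{1/2}\leq a_\sigma\leq1$. The main examples are listed below, up to constant factors.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
angular regularity & $\sigma(\lambda)$ & amplitude $a_\sigma$ & energy $a_\sigma^2/\delta$\\ \hline
finite ($H^{15}$ suffices) & $1+\frac14\log\lambda$ & $\delta^{1/2}\log(1/\delta)$ & $\log^2(1/\delta)$\\
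Gevrey, order $s>2$ & $\lambda^{1/s}$ & $\delta^{(s-2)/(2s-2)}$ & $\delta^{-1/(s-1)}$\\
Gevrey of order $2$, or analytic & $\lambda^{1/2}$ & $1$ & $\delta^{-1}$
\end{tabular}
\end{center}

\begin{MainTheorem}
\emph{(1) Global existence.} For every system \eqref{main} there are $\eps_0,\delta_0>0$, depending only on $Q$, with the following property. Let $\delta<\delta_0$, let $\sigma$ be any weight, and let the data have size $(\eps_0a_\sigma,\eps_0)$ for $\sigma$. Then \eqref{main} has a unique smooth solution on $[1,\infty)\times\R^3$. It scatters: there is a free wave $\phi_+$ of finite energy such that $\|\partial(\phi-\phi_+)(t)\|_{L^2}\to0$ as $t\to\infty$.

If $Q$ contains only the form $Q_0$, the same holds for data of size $(\eps_0,\eps_0)$ for the weight $\sigma\equiv1$.

\emph{(2) Optimality.} There are a system \eqref{main} with $N=3$ and an absolute constant $C_0$ with the following property. For every weight $\sigma\geq1+\frac14\log\lambda$ and every sufficiently small $\delta$, there are data of size $(C_0a_\sigma,0)$ whose solution blows up in finite time.

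There is also a system containing only $Q_0$ which, for every small $\delta$, has radial blow-up solutions with data of size $(C_0,0)$ and with data of size $(C_0\delta^2,C_0)$.
\end{MainTheorem}

So in each row of the table, both bounds in \eqref{data} are optimal up to constants.

The theorem also settles the question for fixed profiles. Let $\Psi\in C_c^\infty((0,1)\times\Sp;\R^N)$ be independent of $\delta$, and consider
\begin{equation}\label{profile}
\phi_0=\delta^\kappa\Psi\Big(\frac{1-r}{2\delta},\theta\Big),\qquad\phi_1=-\partial_r\phi_0 .
\end{equation}
For $1\leq s<\infty$ we write $\Psi\in G^s$ if $\sup_\xi\|P_\ell\partial_\xi\Psi(\xi,\cdot)\|_{L^2(\Sp)}\leq Ce^{-c\ell^{1/s}}$ for some $C,c>0$. Every smooth profile belongs to $G^\infty$. Set
\[
\kappa_s=0\quad(1\leq s\leq2),\qquad\kappa_s=\frac{s-2}{2s-2}\quad(2<s<\infty),\qquad\kappa_\infty=\frac12 .
\]

\begin{corollary}\label{cor}
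\emph{(1)} Let $\Psi\in G^s$, and let $\kappa>\kappa_s$ or $\kappa=1/2$. For every system \eqref{main} and all small $\delta$, the solution with data \eqref{profile} is global and scatters.

\emph{(2)} Let $2<s\leq\infty$. For the system with $N=3$ in the Main Theorem there is a profile $\Psi\in G^s$ such that, for each $\kappa\in[0,\kappa_s)$ and all small $\delta$, the solution with data \eqref{profile} blows up.
\end{corollary}

\subsection{Notations}
As in \cite{MPY}, we put $u=\frac12(t-r)$ and $\ub=\frac12(t+r)$, and we denote their level sets by $C_u$ and $\Cb_\ub$. In these coordinates $\Lb=\partial_u$ and $L=\partial_\ub$. The symbol $\partial$ stands for the spacetime gradient, $\ns$ for its angular part, and $\triangle_\theta$ for the Laplacian of the unit sphere. By $\Omega^\alpha$ we mean a product of $|\alpha|$ of the fields $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. We write
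\[
|f|_k(t,r)=\sum_{|\alpha|\leq k}\|\Omega^\alpha f(t,r\,\cdot)\|_{L^2(\Sp)} .
\]
For $k\geq2$ we have $\sup_\theta|f|\lesssim|f|_k$ and $|fg|_k\lesssim|f|_k|g|_k$. Also, $|\partial f|_k$ is comparable to $\sum_{|\alpha|\leq k}|\partial\Omega^\alpha f|_0$. In Sections \ref{S2} and \ref{S3}, the constants implied by $\lesssim$ depend only on $Q$.

We use the classical local theory for semilinear wave equations (see \cite[Chapter VI]{Ho}). Smooth compactly supported data give a unique smooth solution on a maximal interval $[1,T_*)$, and $\partial\phi$ is unbounded if $T_*<\infty$. By finite speed of propagation, $\phi=0$ when $u\leq0$ and when $\ub\leq1-\delta$. We call $\{0\leq u\leq\delta\}$ the \emph{short pulse region} and $\{u\geq\delta\}$ the \emph{small data region}.

\subsection{Comments on the proof}
The existence proof follows the three steps of \cite{MPY}. We estimate the solution in the short pulse region, we show that it is small on $C_\delta$, and we then estimate it inside $C_\delta$.

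\subsubsection{Main features of the proof}
\begin{itemize}
\item \emph{The origin of the threshold.} The forms $Q_{\alpha\beta}$ contain the product $\Lb\phi\cdot\ns\phi$. On a pulse of amplitude $a$, a perturbation of angular frequency $\ell$ therefore obeys roughly
\[
\partial_u\partial_\ub W=(a\ell/\delta-\ell^2)W,\qquad0\leq u\leq\delta .
\]
For $\ell\ll a/\delta$ it is amplified by $e^{c\sqrt{a\ell}}$, and its initial size is $e^{-\sigma(\ell)}$. Balancing the two at $\ell\sim a/\delta$ gives \eqref{critical}.

\item \emph{A decreasing angular weight.} We let the weight on each spherical harmonic decrease in both null directions. The idea is that of a varying radius of analyticity, see for instance \cite{FT}. Here it gains two powers of $\sigma$ at low frequencies, and this is why the Gevrey order $2$ appears.

\item \emph{Focusing.} On $C_\delta$, the derivative $L\phi$ can change by a fixed amount over a distance $\delta$. This incoming signal focuses near $(t,x)=(2,0)$, and it is not small in $H^2$. We control it by a scale invariant argument centered at the focus. The tools are local energy estimates \cite{St,MS} and an elliptic estimate of Klainerman--Sideris type \cite{KS}. Local energy estimates are combined with angular regularity in \cite{HY,ZZ}, in the latter together with bilinear estimates. For scale invariant characteristic data in spherical symmetry, see \cite{LOY}.

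\item \emph{From growth to blow-up.} Our example is linearized by Nirenberg's substitution $w=e^z$. On each sphere $w$ is a holomorphic function of $(x_1+ix_2)/r$, and the growth of one Taylor coefficient forces it to have a zero.
\end{itemize}

\subsubsection{Comparison with the previous work \cite{MPY}}
Data satisfying \eqref{MPYdata} have size $(M\delta^{1/2},M\delta^{1/2})$ for the logarithmic weight, with $M$ independent of $\delta$. Part (1) covers them for every $M$ once $\delta$ is small. It enlarges the amplitude as shown in the table. It also replaces the conditions on $L^j\phi$ by one condition on $L\phi$, which is weaker by a factor $\delta^{-1/2}$. By Remark \ref{higher}, conditions on $L^j\phi$ would not raise the threshold.

\subsubsection{Outline of the paper}
Sections \ref{S2} and \ref{S3} prove part (1) of the Main Theorem. Section \ref{S4} proves part (2) and Corollary \ref{cor}.

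\section{Short pulse region}\label{S2}
We treat the two cases of part (1) together. Put $a_*=a_\sigma$ in the general case. In the $Q_0$ case put $\sigma\equiv1$ and $a_*=1$. In both cases
\[
\delta^{1/2}\leq a_\sigma\leq a_*\leq1,
\]
and the data have size $(\eps a_*,\eps)$. We take $\eps$ and $\delta$ small in terms of $Q$, and $1\leq T<T_*$.

\subsection{Main a priori estimates}
Let $\psi=r\phi$, and introduce
\[
\xi=\frac u\delta,\qquad\eta=-\frac1\ub,\qquad\rho=\frac\ub r=\frac1{1+\delta\xi\eta}.
\]
The set $\{0\leq u\leq\delta,\ 1\leq t\leq T\}$ becomes a region $\mathcal R_T\subset[0,1]\times[-2,0)$ in the $(\xi,\eta)$ plane.

\begin{proposition}\label{pulse}
On $\mathcal R_T$ we have
\begin{equation}\label{pulsebound}
|\psi|_{10}+|\psi_\xi|_8+|\psi_{\xi\eta}|_8\lesssim\eps a_*,\qquad|\psi_\eta|_8\lesssim\eps .
\end{equation}
\end{proposition}

\subsubsection{Preliminary estimates}
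Since $r\Box\phi=-L\Lb\psi+r^{-2}\triangle_\theta\psi$, the system becomes
\begin{equation}\label{rescaled}
\psi_{\xi\eta}-\delta\rho^2\triangle_\theta\psi=H,\qquad H=-\delta\ub^2r\,Q(\nabla\phi,\nabla\phi).
\end{equation}
We expand $Q$ using $\partial_t=\frac12(L+\Lb)$ and $\partial_i=\frac12\theta_i(L-\Lb)+r^{-1}\sum_j\theta_j\Omega_{ji}$. By the null condition, the products $L\phi\,L\phi$ and $\Lb\phi\,\Lb\phi$ do not occur. Moreover,
\[
r\Lb\phi=\delta^{-1}\psi_\xi+r^{-1}\psi,\qquad rL\phi=\ub^{-2}\psi_\eta-r^{-1}\psi .
\]
Hence $H$ is a finite sum of products of components of the types
\begin{equation}\label{types}
r^{-1}\psi_\xi\,\psi_\eta,\qquad\rho^2\psi_\xi\,\Omega^i\psi,\qquad\delta r^{-2}\psi_\eta\,\Omega^i\psi,\qquad\delta\rho^2r^{-1}\Omega^i\psi\,\Omega^j\psi\qquad(i,j\in\{0,1\}),
\end{equation}
each multiplied by a polynomial in $\theta$ of degree at most $2$. The functions $\rho$ and $r^{-1}=-\eta\rho$ are bounded, and so are their $\eta$ derivatives. In the $Q_0$ case the term $\psi_\xi\,\Omega\psi$ is absent.

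Define
\[
\sigma_\ell=\sigma\big(\min(\jp\ell,\lambda_\sigma)\big),\qquad m_\ell(\xi,\eta)=\exp\big(\tfrac18\sigma_\ell(1-\xi-\eta)\big).
\]
Then $1\leq m_\ell\leq e^{3\sigma_\ell/8}$ on $\mathcal R_T$, and $m_\ell$ decreases in both variables. The definition of $a_\sigma$ enters through the inequality
\begin{equation}\label{key}
\min\Big(\frac{\jp\ell}{\sigma_\ell^2},\ \frac{\delta^{-1/2}}{\sigma_\ell}\Big)\leq\frac1{a_\sigma}.
\end{equation}
For $\jp\ell\leq\lambda_\sigma$ this holds because $\lambda/\sigma(\lambda)^2$ is nondecreasing. For $\jp\ell\geq\lambda_\sigma$ the second entry equals $1/a_\sigma$.

For $p\in\{2,\infty\}$, let $\|\cdot\|_p$ be the norm of $L^p(\mathcal R_T,d\xi\,d\eta;L^2(\Sp))$, and set
\[
\|f\|_{p,n}=\sum_{\ell\geq0}\jp\ell^n\|m_\ell P_\ell f\|_p .
\]
The rotations commute with $P_\ell$, and $\|\Omega f\|_{p,n}\lesssim\|f\|_{p,n+1}$.

\begin{lemma}\label{product}
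Let $c(\theta)$ be a fixed polynomial of degree at most $2$, and let $0\leq n\leq11$. Then
\[
\|cfg\|_{p,n}\lesssim\|f\|_{p,n}\|g\|_{\infty,2}+\|f\|_{\infty,2}\|g\|_{p,n}.
\]
\end{lemma}
\begin{proof}
Consider $P_\ell(c\,P_jf\,P_kg)$ with $j\leq k$. It vanishes unless $|\ell-k|\leq j+2$, which leaves at most $2j+5$ values of $\ell$. For these values $\jp\ell\lesssim\jp k$. The function $\sigma(\min(\lambda,\lambda_\sigma))$ is subadditive, because its quotient by $\lambda$ is nonincreasing. Hence $\sigma_\ell\leq\sigma_j+\sigma_k+1$ and $m_\ell\lesssim m_jm_k$. Finally $\|P_jf\|_{L^\infty(\Sp)}\lesssim\jp j^{1/2}\|P_jf\|_{L^2(\Sp)}$. Summing over $\ell$, $j$ and $k$ gives $\|f\|_{\infty,2}\|g\|_{p,n}$. The case $k<j$ is symmetric.
\end{proof}

Integrating $2\partial_r\phi=L\phi-\Lb\phi$ across the shell gives $\|\phi_0\|_\sigma\lesssim\eps a_*$. Since $\psi_\xi=\delta(r\Lb\phi-\phi)$ and $\psi_\eta=\ub^2(rL\phi+\phi)$, on $\{t=1\}$ we have
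\begin{equation}\label{initial}
\jp\ell e^{\sigma_\ell}\big(|P_\ell\psi|_0+|P_\ell\psi_\xi|_0+a_*|P_\ell\psi_\eta|_0\big)\lesssim d_\ell:=\eps a_*\jp\ell^{-13}.
\end{equation}

\subsubsection{Energy estimates}
Put
\[
\mathcal M(T)=a_*^{-1}\big(\|H\|_{2,11}+\|H\|_{\infty,8}\big),\qquad B=\eps+\mathcal M(T).
\]
The sequence $\sigma_\ell$ is bounded and $H$ is smooth, so $\mathcal M$ is finite and continuous on $[1,T_*)$.

\begin{lemma}\label{linear}
We have
\begin{gather}
\|\psi_\xi\|_{2,11}+\|\psi_\eta\|_{2,11}+\|\psi\|_{2,11}+a_\sigma\|\psi\|_{2,12}\lesssim a_*B,\label{L2}\\
\|\psi\|_{\infty,10}+\|\psi_{\xi\eta}\|_{\infty,8}+\|\psi_\xi\|_{\infty,8}\lesssim a_*B,\qquad\|\psi_\eta\|_{\infty,8}\lesssim B.\label{Linf}
\end{gather}
\end{lemma}
\begin{proof}
Fix $\ell$, and write $f=P_\ell\psi$, $h=P_\ell H$, $m=m_\ell$ and $\mu=\delta\ell(\ell+1)$. Then $f_{\xi\eta}+\mu\rho^2f=h$. Let $k_\ell=d_\ell+\|mh\|_2$, so that $\sum_\ell\jp\ell^{11}k_\ell\lesssim a_*B$. With norms and inner products in $L^2(\Sp)$,
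\begin{multline*}
\partial_\eta\big(m^2(|f_\xi|^2+\mu\rho^2|f|^2)\big)+\partial_\xi\big(m^2(|f_\eta|^2+\mu\rho^2|f|^2)\big)
+\frac{\sigma_\ell}4m^2\big(|f_\xi|^2+|f_\eta|^2+2\mu\rho^2|f|^2\big)\\
=2m^2(h,f_\xi+f_\eta)+\mu m^2|f|^2(\partial_\xi+\partial_\eta)\rho^2 .
\end{multline*}
The last term is absorbed on the left, because $(\partial_\xi+\partial_\eta)\rho^2=O(\delta)$. We integrate over $\mathcal R_T$. The boundary terms vanish on $\xi=0$ and are nonnegative on $\xi=1$ and on $t=T$. On $t=1$ we have $|d\eta|\lesssim\delta|d\xi|$ and $\delta\leq a_*^2$. By \eqref{initial}, this part of the boundary contributes $O(e^{-\sigma_\ell}d_\ell^2)$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{mode1}
\sigma_\ell\big(\|mf_\xi\|_2+\|mf_\eta\|_2+\mu^{1/2}\|mf\|_2\big)\lesssim k_\ell .
\end{equation}
In the same way we integrate the identity $\partial_\xi(m^2|f|^2)+\frac{\sigma_\ell}4m^2|f|^2=2m^2(f,f_\xi)$, and obtain
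\begin{equation}\label{mode2}
\sigma_\ell^2\|mf\|_2\lesssim d_\ell+\sigma_\ell\|mf_\xi\|_2\lesssim k_\ell .
\end{equation}
By \eqref{key}, \eqref{mode1} and \eqref{mode2}, we have $a_\sigma\jp\ell\|mf\|_2\lesssim k_\ell$. (For $\ell=0$, \eqref{mode2} alone suffices.) Summing over $\ell$ proves \eqref{L2}.

From a point of $\mathcal R_T$, a past directed coordinate line stays in $\mathcal R_T$ until it meets $\xi=0$ or $t=1$, and $m$ increases along it. Integrating in both variables gives
\[
\|mf\|_\infty\lesssim d_\ell+\|mf_{\xi\eta}\|_2\lesssim k_\ell+\mu\|mf\|_2\lesssim\jp\ell k_\ell .
\]
Thus $\|\psi\|_{\infty,10}\lesssim a_*B$, and \eqref{rescaled} gives $\|\psi_{\xi\eta}\|_{\infty,8}\lesssim a_*B$. One integration of $\psi_{\xi\eta}$, in $\eta$ or in $\xi$, together with \eqref{initial}, gives the other two bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pulse}]
We apply Lemmas \ref{product} and \ref{linear} to the terms \eqref{types}. In both norms in $\mathcal M$, the terms $\psi_\xi\psi_\eta$ and $\psi_\xi\psi$ are $O(a_*B^2)$. So are the terms with a factor $\delta$, because $\delta\leq a_\sigma$. The term $\psi_\xi\Omega\psi$ is $O(a_*^2a_\sigma^{-1}B^2)$, and it occurs only when $a_*=a_\sigma$. Therefore
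\[
\mathcal M(T)\lesssim(\eps+\mathcal M(T))^2 .
\]
For $T=1$ the $L^2$ norms vanish, and \eqref{initial} and Lemma \ref{product} give $\mathcal M(1)\lesssim\eps^2$. By continuity, $\mathcal M\leq\eps$ on $[1,T_*)$. Since $m_\ell\geq1$, \eqref{Linf} implies \eqref{pulsebound}.
\end{proof}

\subsection{Improved estimates on $C_\delta$}
We center the scaling field just before the focus. Let
\[
\tau=t-2+4\delta,\qquad U=\tfrac12(\tau-r),\qquad V=\tfrac12(\tau+r)=\ub-1+2\delta,
\]
and
\[
S=\tau\partial_t+r\partial_r=U\Lb+VL,\qquad\mathcal Z=\{1,\ S,\ \delta\partial_0,\dots,\delta\partial_3\}.
\]
The solution vanishes for $V\leq\delta$.

\begin{proposition}\label{boundary}
On $C_\delta\cap\{1\leq t<T_*\}$, for every $Z\in\mathcal Z$,
\[
|rZ\phi|_6\lesssim\eps,\qquad|L(rZ\phi)|_5\lesssim\eps\,\ub^{-2}.
\]
\end{proposition}
\begin{proof}
Each term in \eqref{types} contains $\psi_\xi$ or a factor $\delta$. Hence \eqref{rescaled} and \eqref{pulsebound} give $|\psi_{\xi\eta}|_6\lesssim\eps|\psi_\xi|_6+\eps\delta$. As observed in \cite{MPY}, the transversal derivative vanishes on the initial sphere of $C_\delta$. Gronwall's inequality in $\eta$ gives $|\psi_\xi|_6+|\psi_{\xi\eta}|_6\lesssim\eps\delta$ on $C_\delta$. That is,
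\begin{equation}\label{transversal}
|\Lb\psi|_6+\ub^2|L\Lb\psi|_6\lesssim\eps\qquad\text{on }C_\delta .
\end{equation}

Next we differentiate \eqref{rescaled} in $\eta$. By \eqref{pulsebound},
\[
|\partial_\xi\psi_{\eta\eta}|_5\lesssim\eps|\psi_{\eta\eta}|_5+\eps .
\]
If $\ub\geq1$, we integrate from $\xi=0$ and get $|\psi_{\eta\eta}|_5\lesssim\eps$. If $\ub<1$, we integrate from $t=1$. There $L^2\psi=2\partial_r(rL\phi+\phi)+\Lb L\psi$, so $|L^2\psi|_5\lesssim\eps/\delta$ by \eqref{data} and \eqref{pulsebound}. Hence $|\psi_{\eta\eta}|_5\lesssim\eps/\delta$ for $\ub<1$. On $C_\delta$ we have $\delta\leq V\leq\ub$, and $V\leq2\delta$ when $\ub<1$. Since $L^2\psi=\ub^{-4}\psi_{\eta\eta}-2\ub^{-3}\psi_\eta$, it follows that
\begin{equation}\label{tangential}
|L\psi|_8+V|L^2\psi|_5\lesssim\eps\,\ub^{-2}\qquad\text{on }C_\delta .
\end{equation}

Finally, $rS\phi=U\Lb\psi+VL\psi-\psi$, where $U$ is constant on $C_\delta$ and $|U|\leq1$. Also $r\partial\phi$ is a combination of $L\psi$, $\Lb\psi$, $r^{-1}\psi$ and $r^{-1}\Omega\psi$, with coefficients polynomial in $\theta$. The proposition follows from \eqref{pulsebound}, \eqref{transversal} and \eqref{tangential}.
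\end{proof}

\section{Small data region}\label{S3}
For $\Lambda\in2^{\mathbb Z}$ let
\[
D=D_{T,\Lambda}=\{u\geq\delta,\ 1\leq t\leq T,\ V\leq\Lambda\},\qquad D^R=D\cap\{R\leq r\leq2R\}.
\]
The time slices of $D$ are balls centered at the origin. Integrals over $C_u$ and $\Cb_\ub$ use the measures $r^2d\ub\,d\theta$ and $r^2du\,d\theta$. We set
\begin{gather*}
\|F\|_{\mathcal N(D)}=\sum_{R\in2^{\mathbb Z}}R^{1/2}\|F\|_{L^2(D^R)},\qquad
\mathcal F[f]^2=\int_{C_\delta\cap D}|Lf|^2+|\ns f|^2+r^{-2}|f|^2,\\
\|f\|_D=\mathcal F[f]+\|\Box f\|_{\mathcal N(D)} .
\end{gather*}
The norm $\mathcal N$ is defined in the same way on other regions.

\subsection{Local energy estimates revisited}
In this subsection $f$ and $g$ are smooth on $D$ and have vanishing Cauchy data on $D\cap\{t=1\}$. The first lemma is the standard local energy estimate, with the multiplier of \cite{St,MS}. We prove it because of the null boundary.

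\begin{lemma}\label{LE}
Each of the quantities
\[
\int_{D\cap\{t=t_0\}}|\partial f|^2,\quad
\frac1R\int_{D\cap\{r\leq R\}}|\partial f|^2,\quad
\int_{C_u\cap D}|Lf|^2+|\ns f|^2,\quad
\int_{\Cb_\ub\cap D}|\Lb f|^2+|\ns f|^2
\]
is $\lesssim\|f\|_D^2$, uniformly in $t_0$, $R$, $u$ and $\ub$. For a smooth compactly supported $f$ on a slab $[T_1,T]\times\R^3$, with arbitrary Cauchy data, the first two bounds hold with $\|f\|_D$ replaced by $\|\partial f(T_1)\|_{L^2}+\|\Box f\|_{\mathcal N}$.
\end{lemma}
\begin{proof}
Put $v=rf$, $\gamma=r^{-2}|\nabla_\theta v|^2$, $e=v_t^2+v_r^2+\gamma$ and $b=r/(r+R)$. After integration over $\Sp$,
\begin{multline*}
\partial_t(e+2bv_tv_r)-\partial_r\big(2v_tv_r+b(v_t^2+v_r^2-\gamma)\big)
+\frac{R(v_t^2+v_r^2)+(2r+R)\gamma}{(r+R)^2}\\
=-2r\,\Box f\,(v_t+bv_r).
\end{multline*}
We integrate over $D$ with the measure $dt\,dr$. There is no contribution from $r=0$. The boundary densities on a time slice, on $C_u$ and on $\Cb_\ub$ are
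\[
e+2bv_tv_r,\qquad(1+b)(Lv)^2+(1-b)\gamma,\qquad(1-b)(\Lb v)^2+(1+b)\gamma,
\]
and all are nonnegative. Thus the finite quantity $M^2=\sup_RR^{-1}\int_{D\cap\{r\leq R\}}e\,dt\,dr\,d\theta$ satisfies $M^2\lesssim\mathcal F[f]^2+M\|\Box f\|_{\mathcal N(D)}$. Hence $M\lesssim\|f\|_D$. Since
\[
\int_0^{r_1}v_r^2\,dr=\int_0^{r_1}r^2f_r^2\,dr+r_1f(r_1)^2,
\]
this bounds the second quantity. It follows that $\int_D|\Box f||\partial_tf|\lesssim\|f\|_D^2$. The other three bounds now follow from the usual energy identity for $f$, on the parts of $D$ where $t$, $u$ or $\ub$ is at most a given value. The proof on a slab is the same.
\end{proof}

\begin{lemma}\label{bilinear}
For every null form $Q$ and every $R\in2^{\mathbb Z}$,
\[
\|Q(\nabla f,\nabla g)\|_{L^2(D^R)}\lesssim R^{-1}\|g\|_D\sum_{|\alpha|\leq3}\|\Omega^\alpha f\|_D .
\]
\end{lemma}
\begin{proof}
Denote the last sum by $X$. We have
\[
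|Q(\nabla f,\nabla g)|\lesssim(|\Lb f|+|\ns f|)(|Lg|+|\ns g|)+(|Lf|+|\ns f|)(|\Lb g|+|\ns g|).
\]
By the flux bounds for $g$ in Lemma \ref{LE}, it suffices to show that
\begin{equation}\label{mixed}
\int\sup_{C_u\cap D^R}(|\Lb f|+|\ns f|)^2\,du+\int\sup_{\Cb_\ub\cap D^R}(|Lf|+|\ns f|)^2\,d\ub\lesssim R^{-2}X^2 .
\end{equation}
Let $\widetilde D=D\cap\{R/2\leq r\leq4R\}$ and $\Theta=r^{-1}|\partial f|_3+|\Box f|_2$. Lemma \ref{LE} gives
\[
\iint_{\widetilde D}\Theta^2\,du\,d\ub\lesssim R^{-3}X^2 .
\]

Let $h$ be $\Lb f$ or $r^{-1}\Omega f$. Since $L\Lb f=-\Box f+2r^{-1}\partial_rf+r^{-2}\triangle_\theta f$, we have $|Lh|_2+r^{-1}|h|_2\lesssim\Theta$. Going to the past along $C_u$ from a point of $D^R$, we stay in $\widetilde D$ until $r=R/2$ or $t=1$. The function $(r/R-\frac12)h$ vanishes at that endpoint. Integrating its $L$ derivative gives
\[
\sup_{C_u\cap D^R}|h|^2\lesssim R\int_{C_u\cap\widetilde D}\Theta^2\,d\ub .
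\]
Integration in $u$ bounds the first term of \eqref{mixed}.

For the second term, let $h$ be $Lf$ or $r^{-1}\Omega f$, so that $|\Lb h|_2+r^{-1}|h|_2\lesssim\Theta$. We integrate $\Lb((4-r/R)h)$ along $\Cb_\ub$. The past endpoint lies on $r=4R$, on $t=1$ or on $C_\delta$. The last case adds the term $\int_{C_\delta\cap\widetilde D}|h|_2^2\,d\ub$, which is $\lesssim R^{-2}X^2$ by the definition of $\mathcal F$.
\end{proof}

\subsection{A priori energy estimates}
Put $\omega(\Lambda)=\min(\Lambda,1)^{1/2}$ and
\[
X_T(\Lambda)=\sum_{Z\in\mathcal Z}\sum_{|\alpha|\leq5}\|\Omega^\alpha Z\phi\|_{D_{T,\Lambda}} .
\]

\begin{proposition}\label{interior}
For all $T<T_*$ and $\Lambda\in2^{\mathbb Z}$ we have $X_T(\Lambda)\lesssim\eps\,\omega(\Lambda)$.
\end{proposition}
\begin{proof}
Let $c\leq\frac12$ be a small absolute constant, to be fixed in Step 1. Let $\chi=\chi(r/\tau)\in[0,1]$ be a smooth cutoff which equals $1$ for $r\leq c\tau$ and $0$ for $r\geq2c\tau$. Put $y=|\partial\phi|_5$ and
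\[
\mathcal B(T)=\sup_\Lambda\frac{X_T(\Lambda)}{\omega(\Lambda)}+\sup_{t\leq T,\ \tau>0,\ r>0}\frac\tau{\omega(\tau)}\,r^{1/2}\chi y .
\]
We have $X_T(\Lambda)=0$ for $\Lambda\leq\delta$, and $X_T(\Lambda)$ is independent of $\Lambda$ for $\Lambda\geq T$. Also $\chi y=0$ for $\tau\leq\delta$. Hence $\mathcal B$ is continuous, and $\mathcal B(1)=0$. It therefore suffices to prove
\begin{equation}\label{boot}
\mathcal B\lesssim\eps+\mathcal B^2 .
\end{equation}

\emph{Step 1: the estimate near the axis.} Fix a time with $\tau>0$, and take the dyadic $\Lambda\in[\tau,2\tau)$. The ball $\{r\leq\tau\}$ lies in $D_{T,\Lambda}$. In this step $\|\cdot\|$ is the $L^2$ norm on this ball. Let $f=\Omega^\alpha\phi$ with $|\alpha|\leq5$. The identity $\tau\partial_t\partial f=\partial Sf-\partial f-r\partial_r\partial f$ and Lemma \ref{LE} give
\[
\|\chi\partial_t\partial f\|\leq C\tau^{-1}X_T(\Lambda)+2c\|\chi\partial^2f\| .
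\]
Integration by parts gives $\|\chi\nabla_x^2f\|\leq2\|\chi\triangle f\|+C_c\tau^{-1}\|\partial f\|$. Since $\triangle f=\Box f+\partial_t^2f$, for small $c$ we conclude that
\[
\|\chi\partial^2f\|\lesssim\tau^{-1}X_T(\Lambda)+\|\chi\Box f\| .
\]
Now $|\Box f|_0\lesssim y^2$. For $r\leq c\tau$ we bound both factors $y$ pointwise. For $r\geq c\tau$ we bound $\chi y$ pointwise and the other factor in $L^2$. This gives
\[
\|\chi\Box f\|\lesssim\mathcal B^2\omega(\tau)^2\tau^{-3/2}\leq\mathcal B^2\omega(\tau)\tau^{-1}.
\]
By the Cauchy--Schwarz inequality in $r$, every smooth $g$ satisfies
\begin{equation}\label{radial}
|g|_0(r)\leq|g|_0(r_1)+r^{-1/2}\|\partial_rg\|_{L^2(|x|\leq r_1)},\qquad r\leq r_1 .
\end{equation}
With $g=\chi\partial f$ and $r_1=\tau$ we obtain
\begin{equation}\label{axis}
\frac\tau{\omega(\tau)}\,r^{1/2}\chi y\lesssim\frac{X_T(\Lambda)}{\omega(\Lambda)}+\mathcal B^2 .
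\end{equation}

\emph{Step 2: the nonlinear terms.} For $Z\in\mathcal Z\setminus\{1\}$ we have
\[
\Box Z\phi=Q(\nabla Z\phi,\nabla\phi)+Q(\nabla\phi,\nabla Z\phi).
\]
Commuting a rotation with a null form produces a null form. So for $Z\in\mathcal Z$ and $|\alpha|\leq5$, the function $F=\Box\Omega^\alpha Z\phi$ is a sum of null forms in $\Omega^\beta Z\phi$ and $\Omega^\gamma\phi$, with $|\beta|+|\gamma|\leq5$. It also satisfies $|F|_0\lesssim y\,|\partial Z\phi|_5$. We estimate it on the set $E=D_{T,\Lambda}\cap\{V>\Lambda/2\}$.

Suppose $R\leq c\Lambda/4$. On $E^R$ we have $\tau=2V-r\in[\Lambda/2,2\Lambda]$ and $\chi=1$. Thus $y\lesssim\mathcal B\omega(\Lambda)\Lambda^{-1}R^{-1/2}$, and Lemma \ref{LE} gives
\[
R^{1/2}\|F\|_{L^2(E^R)}\lesssim R^{1/2}\Lambda^{-1}\omega(\Lambda)^2\mathcal B^2 .
\]
Suppose $R>c\Lambda/4$. One of $|\beta|$, $|\gamma|$ is at most $2$, and we take that factor as $f$ in Lemma \ref{bilinear}. This gives
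\[
R^{1/2}\|F\|_{L^2(E^R)}\lesssim R^{-1/2}\omega(\Lambda)^2\mathcal B^2 .
\]
Summing over $R$, we get $\|F\|_{\mathcal N(E)}\lesssim\Lambda^{-1/2}\omega(\Lambda)^2\mathcal B^2$. Summing over the dyadic pieces of $D_{T,\Lambda}$,
\[
\|F\|_{\mathcal N(D_{T,\Lambda})}\lesssim\mathcal B^2\sum_{\Lambda'\leq\Lambda}\min(\Lambda'^{1/2},\Lambda'^{-1/2})\lesssim\mathcal B^2\omega(\Lambda).
\]

\emph{Step 3: the flux.} By Proposition \ref{boundary},
\[
\mathcal F[\Omega^\alpha Z\phi]^2\lesssim\eps^2\int_{\delta\leq V\leq\Lambda}\ub^{-2}\,d\ub\lesssim\eps^2\omega(\Lambda)^2 .
\]
Hence $X_T(\Lambda)\lesssim(\eps+\mathcal B^2)\omega(\Lambda)$. Together with \eqref{axis}, this proves \eqref{boot}.
\end{proof}

\subsection{Existence and scattering based on the a priori estimates}
Suppose that $T_*<\infty$. In this subsection constants $C$ may depend on $\delta$ and $T_*$. By \eqref{pulsebound}, $|\partial\phi|_2$ is bounded in the short pulse region. In the small data region we use Proposition \ref{interior} with $Z=\delta\partial$, Lemma \ref{LE}, and \eqref{radial} with $r_1=t-2\delta$. We obtain
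\[
|\partial\phi|_2\leq Cr^{-1/2}\qquad\text{for }1\leq t<T_* .
\]

On a slab $[T_1,T]\times\R^3$ with $T<T_*$, let
\[
\|f\|_{\mathcal E}=\sup_t\|\partial f(t)\|_{L^2}+\sup_RR^{-1/2}\|\partial f\|_{L^2(r\leq R)},\qquad
Y_k=\sum_{|\alpha|\leq2}\|\Omega^\alpha\partial^k\phi\|_{\mathcal E}.
\]
For $f$ supported in $r\leq T_*$ we have $\|r^{-1/2}\partial f\|_{\mathcal N}\lesssim\nu\|f\|_{\mathcal E}$, where
\[
\nu=\sum_{R\in2^{\mathbb Z},\,R\leq T_*}\min(R,T_*-T_1)^{1/2}\longrightarrow0\qquad\text{as }T_1\to T_* .
\]
Moreover, $|\Box\partial\phi|_2\lesssim|\partial\phi|_2|\partial^2\phi|_2$ and $|\Box\partial^2\phi|_2\lesssim|\partial\phi|_2|\partial^3\phi|_2+|\partial^2\phi|_2^2$. By \eqref{radial}, $|\partial^2\phi|_2\lesssim r^{-1/2}Y_2$. Lemma \ref{LE} therefore gives
\[
Y_1\leq I(T_1)+C\nu Y_1,\qquad Y_2\leq I(T_1)+C\nu(1+Y_1)Y_2,
\]
where $I(T_1)<\infty$ depends on the solution at time $T_1$. For $T_1$ close to $T_*$, the first inequality bounds $Y_1$ uniformly in $T$. Increasing $T_1$ does not increase $Y_1$, so after a further increase the second inequality bounds $Y_2$. Thus $\partial\phi$ is bounded in $H^2\subset L^\infty$ up to $T_*$. This contradicts the maximality of $T_*$, and so $T_*=\infty$.

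By Proposition \ref{interior}, $\Box\phi$ has finite $\mathcal N$ norm on the whole small data region. The same is true on the short pulse region, where $|\Box\phi|\lesssim\delta^{-1}r^{-3}$ by \eqref{rescaled}. Let $\phi^{(T)}$ be the free wave with the Cauchy data of $\phi$ at time $T$. For $T'>T$, Lemma \ref{LE} applied to $\phi-\phi^{(T)}$ gives
\[
\|\partial(\phi^{(T')}-\phi^{(T)})\|_{L^2}\lesssim\|\Box\phi\|_{\mathcal N(\{t\geq T\})}\longrightarrow0\qquad\text{as }T\to\infty .
\]
So $\phi^{(T)}$ converges in the energy norm to a free wave $\phi_+$, and $\|\partial(\phi-\phi_+)(t)\|_{L^2}\to0$. This proves part (1) of the Main Theorem.

\section{Blow-up above the threshold}\label{S4}
We use the following system for a real function $p$ and a complex function $z$:
\begin{equation}\label{example}
\Box p=0,\qquad\Box z=-Q_0(\nabla z,\nabla z)+iQ_{12}(\nabla p,\nabla z).
\end{equation}
It has the form \eqref{main} with $\phi=(p,\operatorname{Re}z,\operatorname{Im}z)$. As long as $z$ is smooth, $w=e^z$ solves the linear equation
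\begin{equation}\label{weq}
\Box w=iQ_{12}(\nabla p,\nabla w).
\end{equation}
This equation has a global smooth solution. If that solution has a zero at time $t_0$, then $T_*\leq t_0$.

\subsection{The data}
Fix real functions $f\in C_c^\infty(0,1)$ and $g\in C_c^\infty(\frac14,1)$ with
\[
f'=-8\ \text{ on }[\tfrac14,\tfrac34],\qquad0\leq g\leq1,\qquad g=1\ \text{ on }[\tfrac12,\tfrac34].
\]
Let $\zeta=(x_1+ix_2)/r$. As $\theta$ ranges over $\Sp$, $\zeta$ ranges over the closed unit disc. The function $\zeta^n$ is a spherical harmonic of degree $n$, and $\Omega_{12}\zeta^n=in\zeta^n$. On $t=1$, where $\xi=(1-r)/(2\delta)$, we prescribe
\begin{equation}\label{baddata}
p=af(\xi),\qquad z=b\,g(\xi)\Gamma(\zeta),\qquad Lp=Lz=0 .
\end{equation}
Let $\sigma\geq1+\frac14\log\lambda$ be a weight and let $\ell=\lfloor a/\delta\rfloor$. We allow two choices of $\Gamma$, each with an integer $K$.
\begin{itemize}
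\item[(a)] $\Gamma=e^{-2A\sigma(\ell)}\zeta^\ell$ and $K=1$.
\item[(b)] $\Gamma=\sum_{n\geq1}e^{-2A\sigma(n)}\zeta^n$. Here we assume that $\sigma(\lambda)/\log\lambda\to\infty$, so that $\Gamma$ is smooth. We also assume that $\sigma(\lambda)\lambda^{-\beta}$ is nonincreasing for some $\beta<\frac12$, and we fix $K$ with $K^{1/2-\beta}\geq160$.
\end{itemize}

\begin{proposition}\label{blowup}
Let $k\geq1$ and $A=4K+4k+30$. Suppose that $\delta$ is small in terms of $A$, and that
\[
300A^2a_\sigma\leq a\leq300A^2,\qquad\delta^k\leq b\leq1 .
\]
Then the solution of \eqref{example}, \eqref{baddata} has $T_*<3$.
\end{proposition}

\subsection{Growth of the angular modes}
We have $\ell\geq256A^2\lambda_\sigma\geq\delta^{-1/2}$. Put
\[
G=16A\sigma(\ell),\qquad h=\frac{G^2}{\delta\ell^2}.
\]
Since $\ell/\sigma(\ell)\geq(\ell/\lambda_\sigma)^{1/2}\delta^{-1/2}\geq16A\delta^{-1/2}$, we have $h\leq1$. For small $\delta$ we have $G\geq4A\log\ell\geq a\geq\delta\ell$, so $h\geq\delta$. We shall find a zero of $w$ on the sphere
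\[
\Sigma=\{u=\tfrac34\delta,\ \ub=1+h\},
\]
on which $t<3$.

The function $p$ is a radial free wave, so $L\Lb(rp)=0$. On $t=1$ we have $L(rp)=O(a)$ and $\Lb(rp)=a\delta^{-1}f'(\xi)+O(a)$. Hence, in the short pulse region,
\begin{equation}\label{pump}
r\partial_rp=-\frac a{2\delta}f'(u/\delta)+O(a).
\end{equation}
In particular $3\ell\leq r\partial_rp\leq6\ell$ for $\frac14\delta\leq u\leq\frac34\delta$.

Since $p$ is radial, $Q_{12}(\nabla p,\nabla w)=r^{-1}\partial_rp\,\Omega_{12}w$. So \eqref{weq} decouples along the joint eigenfunctions of $\triangle_\theta$ and $\Omega_{12}$. Initially $w=1+\sum_{n\geq1}c_n(\xi)\zeta^n$ and $Lw=0$. It follows that $w=1+r^{-1}\sum_{n\geq1}W_n(u,\ub)\zeta^n$, where
\begin{equation}\label{modes}
\partial_u\partial_\ub W_n=q_nW_n,\qquad q_n=\frac{n(r\partial_rp-n-1)}{r^2},\qquad(W_n,LW_n)\big|_{t=1}=(rc_n,c_n).
\end{equation}
Each $W_n$ vanishes for $u\leq\delta/4$.

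Let $\bar c_n$ be the Taylor coefficients of $e^\Gamma$. Expanding $e^{bg\Gamma}$ in powers of $\Gamma$ shows that
\[
0\leq c_n\leq\bar c_n,\qquad|c_n'|\lesssim n\bar c_n,\qquad c_\ell\geq b\,g\,e^{-2A\sigma(\ell)} .
\]
The sequence $e^{A\sigma(n)}$ is submultiplicative and is at least $e^An^{A/4}$. Hence
\begin{equation}\label{wiener}
\sum_{n\geq1}n\bar c_n\leq\sum_{n\geq1}\bar c_ne^{A\sigma(n)}\leq\exp\Big(\sum_{n\geq1}e^{-A\sigma(n)}\Big)-1\leq\frac18 .
\end{equation}

\begin{lemma}\label{growth}
Let $w_n$ be the value of $W_n/r$ on $\Sigma$. Then, with an absolute constant $C$,
\[
w_\ell\geq\frac b8e^{2A\sigma(\ell)},\qquad\sum_{1\leq n<\ell/K}|w_n|\leq\frac12,\qquad1+\sum_{n\geq1}|w_n|\leq e^{C\ell}.
\]
\end{lemma}
\begin{proof}
Integrating \eqref{modes} gives the Volterra equation
\[
W_n(u,\ub)=W_n^0(u,\ub)+\iint_{u'\leq u,\ \ub'\leq\ub,\ u'+\ub'\geq1}q_nW_n\,du'\,d\ub',
\]
where
\[
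W_n^0(u,\ub)=(1-2u)c_n(u/\delta)+\int_{1-u}^\ub c_n\Big(\frac{1-\ub'}\delta\Big)d\ub'\in[0,2\bar c_n].
\]
In the past of $\Sigma$, the support of $W_n$ lies in the rectangle $[\frac14\delta,\frac34\delta]\times[1-\delta,1+h]$, which has area at most $\delta h$. There $\frac12\leq r\leq2$, and
\[
\tfrac14n\ell\leq q_n\leq24n\ell\qquad\text{for }1\leq n\leq\ell .
\]
For these $n$, all terms of the Neumann series are nonnegative.

On the rectangle $[\frac12\delta,\frac34\delta]\times[1,1+h]$ we have $W_\ell^0\geq\frac12be^{-2A\sigma(\ell)}$. Restricting all integrations to this rectangle, we find on $\Sigma$ that
\[
W_\ell\geq\frac b2e^{-2A\sigma(\ell)}\sum_{j\geq0}\frac{(G^2/16)^j}{(j!)^2}\geq\frac b2e^{-2A\sigma(\ell)}\cosh\frac G4\geq\frac b4e^{2A\sigma(\ell)} .
\]
This proves the first bound.

In case (a) the second bound is trivial, since $w_n=0$ for $1\leq n<\ell$. In case (b), for $n<\ell/K$,
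\[
0\leq w_n\leq4\bar c_n\sum_{j\geq0}\frac{(24n\ell\delta h)^j}{(j!)^2}\leq4\bar c_ne^{10G\sqrt{n/\ell}},
\]
and $10G\sqrt{n/\ell}\leq160A\sigma(n)(n/\ell)^{1/2-\beta}\leq A\sigma(n)$. The second bound now follows from \eqref{wiener}.

For the third bound, let
\[
E_n(t)=\int_{r\geq t-3\delta/2}(\partial_tW_n)^2+(\partial_rW_n)^2+\frac{n(n+1)}{r^2}W_n^2\ dr .
\]
By \eqref{modes} and \eqref{pump}, $E_n'\leq2\int nr^{-1}|\partial_rp||W_n||\partial_tW_n|\,dr\leq C\ell E_n$. Also $E_n(1)\lesssim\delta^{-1}n^2\bar c_n^2$. Since $W_n$ vanishes for $u\leq\delta/4$, on $\Sigma$ we have $W_n^2\leq\delta E_n$. Hence $|w_n|\leq e^{C\ell}n\bar c_n$, and we sum using \eqref{wiener}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blowup}]
Suppose that $w$ has no zero on $\Sigma$. Then in the unit disc
\[
1+\sum_{n\geq1}w_n\zeta^n=e^{F(\zeta)},\qquad F=\sum_{n\geq1}F_n\zeta^n,
\]
with $F$ holomorphic. By Lemma \ref{growth}, $\operatorname{Re}F\leq C\ell$. Carath\'eodory's inequality for the coefficients of $C\ell-F$, which has nonnegative real part, gives $|F_n|\leq2C\ell$. The coefficients $F_n$ with $n<\ell/K$ coincide with those of $\log(1+\sum_{1\leq n<\ell/K}w_n\zeta^n)$. Hence $\sum_{n<\ell/K}|F_n|\leq\log2$.

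We now expand $e^F$. A monomial contributing to the coefficient of $\zeta^\ell$ contains at most $K$ factors $F_n$ with $\ell/K\leq n\leq\ell$, and none with $n>\ell$. Therefore
\[
w_\ell\leq2\sum_{j=0}^K\frac{(2C\ell^2)^j}{j!}\leq C_K\ell^{2K}.
\]
On the other hand $b\geq\delta^k\geq\ell^{-2k}$, so Lemma \ref{growth} gives $w_\ell\geq\frac18\ell^{A/2-2k}=\frac18\ell^{2K+15}$. Since $\ell\geq\delta^{-1/2}$, this is a contradiction for small $\delta$.
\end{proof}

\subsection{Proof of part (2) of the Main Theorem}
Take case (a) with $k=1$, $b=\delta$ and $a=300A^2a_\sigma$, where $A=38$. Since $\sigma\geq1+\frac14\log\lambda$ and $\sigma(\ell+1)\leq\sigma(\ell)+1$, we have $\|\Gamma\|_\sigma\lesssim1$. On $t=1$ we have $\delta\Lb p=af'$ and $\delta\Lb z=bg'\Gamma$. So the data have size $(C_0a_\sigma,0)$, and the solution blows up by Proposition \ref{blowup}.

For the radial examples we use the equation $\Box z=-Q_0(\nabla z,\nabla z)$, for which $w=e^z$ is a free wave. First take $z=2\pi ig(\xi)$ and $Lz=0$ on $t=1$. These data have size $(C_0,0)$. D'Alembert's formula gives
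\[
rw=\ub-1+e^{2\pi ig(u/\delta)}+O(\delta)\qquad\text{for }0\leq u\leq\delta/2,\quad1\leq\ub\leq3 .
\]
On the boundary of this rectangle the main term has modulus at least $1$ and winding number $\pm1$. Hence $w$ has a zero when $\delta$ is small.

Next take $\chi\in C_c^\infty(0,1)$ with $\chi'(\frac12)=1$, and consider the free wave
\[
w=1+\frac\delta r\Big(\chi\Big(\frac{1-\ub}\delta\Big)-\chi\Big(\frac{1-u}\delta\Big)\Big).
\]
The last term vanishes near $t=1$, and the data of $z=\log w$ have size $(C_0\delta^2,C_0)$. On the axis $w=1-\chi'((1-t/2)/\delta)$, which vanishes at $t=2-\delta$. \qed

\begin{remark}[Higher order outgoing conditions]\label{higher}
The only information about the radial wave $p$ used above is \eqref{pump}. It also holds for the exactly outgoing wave $p=af(u/\delta)/r$. Take this $p$, case (a), and $b=\delta^k$. Since $\ell\lesssim_k\delta^{-1}$, equation \eqref{example} gives $|\partial^jz|\lesssim_{j,k}\delta^{k-j}$ on $t=1$. The resulting blow-up solution satisfies $L^j\Omega^i\partial^q\phi=O(a\delta^{-q})$ on $t=1$ for $i+j+q<k$. So the analogue of \eqref{MPYdata}, imposed to any finite order, can change the threshold only by a constant factor.
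\end{remark}

\subsection{Proof of Corollary \ref{cor}}
For (1), suppose first that $\kappa\geq\frac12$, and take $\sigma=1+\frac14\log\lambda$. Otherwise $s<\infty$, and we may assume $s\geq2$. Then take $\sigma=\max(1,c\lambda^{1/s})$ with $c>0$ small in terms of $\Psi$, so that $a_\sigma$ is comparable to $\delta^{\kappa_s}$. In both cases the data have size $(C\delta^\kappa,0)$, and $\delta^\kappa/a_\sigma\to0$. Part (1) of the Main Theorem applies.

For (2), take
\[
\sigma=\max\big(\lambda^{1/s},\,1+\tfrac14\log\lambda\big)\quad\text{if }s<\infty,\qquad
\sigma=\big(1+\tfrac18\log\lambda\big)^2\quad\text{if }s=\infty .
\]
These weights satisfy the assumptions of case (b) with $\beta=\max(1/s,1/4)$. With $k=1$, the profile $\Psi=(f,\,g\operatorname{Re}\Gamma,\,g\operatorname{Im}\Gamma)$ belongs to $G^s$ and depends on neither $\delta$ nor $\kappa$. For $0\leq\kappa<\kappa_s$ we have $\delta^\kappa/a_\sigma\to\infty$. Proposition \ref{blowup} with $a=b=\delta^\kappa$ completes the proof. \qed

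\end{document}
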